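\documentclass[12pt,a4paper]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}

\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyr}{"58}
\DeclareMathSymbol{\CyB}{\mathalpha}{cyr}{"42}
\newcommand{\Sha}{\sha^2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem{Example}{Example}

\title{On tame Shafarevich groups and the $p$-torsion of ray class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
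A theorem of Hajir, Maire and Ramakrishna says that a finite set $X$ of places
of a number field, coprime to $p$, can be enlarged by a few tame primes so that
its Shafarevich group becomes isomorphic to the dual Kummer group $\CyB_X$. We
give a short proof in two steps. First, $\Sha_Y\simeq\CyB_Y$ whenever every
unit congruent to $1$ modulo $Y$ is a $p$th power. Second, one application of
the Chebotarev density theorem achieves this condition without changing
$\CyB_X$. The argument covers every prime $p$, including $p=2$.
\end{abstract}

\maketitle

Throughout, $K$ is a number field and $p$ is a prime. For a finite set $Y$ of
places of $K$, let $G_Y$ be the Galois group of the largest extension of $K$
unramified outside $Y$, and let $G_Y(p)$ be its maximal pro-$p$ quotient. With
$G_v$ the absolute Galois group of the completion $K_v$, the Shafarevich groups
in question are
\begin{align*}
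\Sha_Y&=\ker\Big(H^2(G_Y,\F_p)\to\bigoplus_{v\in Y}H^2(G_v,\F_p)\Big),\\
\Sha_{Y,p}&=\ker\Big(H^2(G_Y(p),\F_p)\to\bigoplus_{v\in Y}H^2(G_v,\F_p)\Big).
\end{align*}
They are bounded by the finite group $\CyB_Y=(V_Y/K^{\times p})^\vee$, where
$$V_Y=\{x\in K^\times:\ p\mid v(x)\text{ for all finite }v,\quad
x\in K_v^{\times p}\text{ for all }v\in Y\}.$$
More precisely, there are natural injections
\begin{equation}\label{eq:koch}
\Sha_{Y,p}\hookrightarrow\Sha_Y\hookrightarrow\CyB_Y .
\end{equation}
The first is inflation, which is injective on $H^2$ because the kernel of
$G_Y\to G_Y(p)$ has no quotient of order $p$. The second is the classical
injection of Shafarevich and Koch; see \cite[Chapter 11]{Koch} and
\cite[Chapter X, \S7]{NSW}.

When $Y$ contains the places above $p$ and the infinite places, Poitou--Tate
duality gives $\Sha_Y\simeq\CyB_Y$. When $Y$ is coprime to $p$ this can fail,
and the difficulty is to construct elements of $\Sha_Y$. Hajir, Maire and
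Ramakrishna \cite{HMR} discovered that one can reach the upper bound, without
lowering it, by enlarging the set of places. The purpose of this note is to
give a simpler proof of their theorem \cite[Theorem 1]{HMR}, in the following
form.

Let $E$ be the unit group of $K$, and put $e=d_pE$ and $m=d_p\CyB_\emptyset$.
As $E/E^p$ embeds in $V_\emptyset/K^{\times p}$, we have $e\le m$.

\begin{Theorem}\label{theo:main}
For every integer $t\ge e$ there is a set $S$ of $t$ finite places of $K$,
coprime to $p$ and avoiding any prescribed finite set, with the following
property. For every finite set $X$ of places coprime to $p$, the natural maps
give isomorphisms
$$\Sha_{S\cup X,p}\simeq\Sha_{S\cup X}\simeq\CyB_{S\cup X}\simeq\CyB_X .$$
In particular there are infinitely many such sets $S$, and one can take
$|S|=e\le d_p\CyB_\emptyset$.
\end{Theorem}

If $m\geq1$, the choice $t=m$ gives infinitely many sets within the bound
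$|S|\le m$. (If $m=0$, only the empty set meets this bound.) We also recover
\cite[Corollary 1]{HMR}.

\begin{Corollary}\label{coro}
There are infinitely many chains $S_0\subset\dots\subset S_m$ of finite sets of
finite places, coprime to $p$, with
$\Sha_{S_i,p}\simeq\Sha_{S_i}\simeq\F_p^{m-i}$ for $0\le i\le m$.
\end{Corollary}

The proof in \cite{HMR}, the only earlier one that we know, constructs $S$
together with a second set $T$ such that $\CyB_{X\cup T}=0$. It obtains elements
of $\Sha_{S\cup X,p}$ by transgression along
$G_{S\cup X\cup T}(p)\to G_{S\cup X}(p)$. To count them it uses the
Gras--Munnier criterion, a version of that criterion in degree $p^2$, saturated
sets and Shafarevich's formula for the generator rank, and it treats two
configurations of governing fields.

The proof below needs neither $T$ nor these tools. The $p$-torsion of the ray
class group modulo $Y$ maps onto $V_Y/E_YK^{\times p}$, where $E_Y$ is the group
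of units congruent to $1$ modulo $Y$. Dualizing this map produces elements of
$\Sha_{Y,p}$ directly (Proposition~\ref{prop:ray}). It then remains to find $S$
with $V_S=V_\emptyset$ and $E_S\subset K^{\times p}$, which is a matter of Kummer
theory (Proposition~\ref{prop:key}). Apart from \eqref{eq:koch}, we rely only on
Kummer theory, local and global reciprocity, and the Chebotarev density theorem.

Several ideas are borrowed. Choosing primes that split in
$K(\mu_p,\sqrt[p]{V_\emptyset})$, and whose Frobenius elements act on higher
roots of the units, is the idea of \cite[\S2.1]{HMR}. The bound $|S|\le e$
appears there too, and the independence of $S$ from $X$ is implicit in
\cite[\S1.3]{HMR}. Producing classes in $H^2$ from characters, and testing them
locally on $\mu_p(K_v)$, comes from Tate's proof that
$H^2(\Gal(\overline K/K),\Q/\Z)=0$; see \cite[\S6]{Serre}.
Proposition~\ref{prop:key} is a case of Chevalley's theorem on congruence
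subgroups of units \cite{Chevalley}, with control of the number and splitting of
the primes, and Lemma~\ref{lemm:roots} is a variant of the cyclotomic descent
used there. We prove both in full.

\begin{Remark}
Our references to \cite{HMR} are to the 2019 arXiv version, which states the
theorem for all $p$; we have not consulted the journal version. Iorga and
Ramakrishna, who use the theorem to treat nontrivial coefficients, report that
the journal version proves it for odd $p$ and proves a slightly weaker result
for $p=2$ \cite[\S1]{IR}. Theorem~\ref{theo:main} gives the original statement
for $p=2$ as well. Example~\ref{ex:sqrt3} shows that the original choice of $S$
has to be modified in that case.
\end{Remark}

\medskip
\noindent{\bf Notations}
\begin{itemize}
\item[$-$] Sets of places consist of finite and real places. A set is
\emph{coprime to $p$} if none of its finite places divides $p$. As in \cite{HMR},
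a real place that becomes complex is counted as ramified.
\item[$-$] For an abelian group $A$ we write $A[p]$ for the subgroup killed by
$p$, and $d_pA=\dim_{\F_p}A/A^p$. The Pontryagin dual is denoted by $A^\vee$.
\item[$-$] $E_Y$ is the group of units $\varepsilon\in E$ with
$\varepsilon\equiv1\pmod v$ for each finite $v\in Y$ and $\varepsilon>0$ at each
real $v\in Y$.
\item[$-$] $J$ is the id\`ele group of $K$. We write $\mathcal U_v$ for the unit
group of $K_v$ if $v$ is finite, and for $K_v^\times$ if $v$ is infinite.
\end{itemize}

\section{Preliminaries}

\subsection{Classes coming from the ray class group}

Let $\Gamma$ be a profinite group. The sequence of trivial modules
$0\to\F_p\to\Q/\Z\xrightarrow{\,p\,}\Q/\Z\to0$ gives an exact sequence
$$(\Gamma^{\ab})^\vee\xrightarrow{\ p\ }(\Gamma^{\ab})^\vee
\longrightarrow H^2(\Gamma,\F_p).$$
By Pontryagin duality the cokernel of the first map is $(\Gamma^{\ab}[p])^\vee$.
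We thus have an injection, functorial in $\Gamma$,
$$\beta_\Gamma:(\Gamma^{\ab}[p])^\vee\hookrightarrow H^2(\Gamma,\F_p).$$

\begin{prop}\label{prop:ray}
For every finite set $Y$ of places coprime to $p$, there is an injection
$$(V_Y/E_YK^{\times p})^\vee\hookrightarrow\Sha_{Y,p}.$$
In particular, if $E_Y\subset K^{\times p}$, then both maps in \eqref{eq:koch}
are isomorphisms.
\end{prop}

\begin{proof}
Put $U=\prod_vU_v\subset J$, where $U_v$ is the group of principal units for
finite $v\in Y$, is $\R_{>0}$ for real $v\in Y$, and is $\mathcal U_v$ for
$v\notin Y$. Since $Y$ is coprime to $p$, we have $U_v=U_v^p$ for $v\in Y$.
Comparing the definitions place by place gives
\begin{equation}\label{eq:ideles}
K^\times\cap U=E_Y,\qquad K^\times\cap J^pU=V_Y .
\end{equation}
Let $C=J/K^\times U$ be the ray class group modulo $Y$, a finite group, and let
$G=G_Y(p)$. Global reciprocity, together with $U_v=U_v^p$ for $v\in Y$,
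identifies $G^{\ab}$ with the maximal $p$-quotient of $C$. Hence
$G^{\ab}[p]=C[p]$.

If the class $[a]$ of $a\in J$ lies in $C[p]$, write $a^p=xu$ with
$x\in K^\times$ and $u\in U$. By \eqref{eq:ideles}, the element $x$ lies in
$V_Y$, it is determined by $a$ up to $E_Y$, and every element of $V_Y$ arises in
this way. Multiplying $a$ by an element of $K^\times U$ multiplies $x$ by an
element of $K^{\times p}$. So $[a]\mapsto x$ is a surjective homomorphism
$$\varphi:C[p]\twoheadrightarrow V_Y/E_YK^{\times p},$$
and $f\mapsto\beta_G(f\circ\varphi)$ is an injection of
$(V_Y/E_YK^{\times p})^\vee$ into $H^2(G,\F_p)$.

We check that these classes vanish at each $v\in Y$. By local reciprocity,
$G_v^{\ab}$ is $\mathcal U_v\times\widehat\Z$ if $v$ is finite and
$\R^\times/\R_{>0}$ if $v$ is real. In both cases $G_v^{\ab}[p]=\mu_p(K_v)$.
The functoriality of $\beta$ and the compatibility of local and global
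reciprocity give a commutative square
$$\begin{CD}
C[p]^\vee @>{\beta_G}>> H^2(G,\F_p)\\
@VVV @VVV\\
\mu_p(K_v)^\vee @>{\beta_{G_v}}>> H^2(G_v,\F_p),
\end{CD}$$
whose left arrow comes from $\mu_p(K_v)\subset K_v^\times\subset J$. An id\`ele
$a\in\mu_p(K_v)$ satisfies $a^p=1$, so $\varphi([a])=1$. The left arrow
therefore kills $f\circ\varphi$, and $\beta_G(f\circ\varphi)\in\Sha_{Y,p}$.

If $E_Y\subset K^{\times p}$, we have shown that $|\CyB_Y|\le|\Sha_{Y,p}|$, so
the injections \eqref{eq:koch} are bijective.
\end{proof}

\subsection{Roots of unity}

The next lemma tells us which roots of the units to extract.

\begin{lemm}\label{lemm:roots}
Let $F/K$ be a finite Galois extension with $\mu_{2p}\subset F$. Let $q$ be the
number of roots of unity of $p$-power order in $F$, and put $n=pq$ and
$M=F(\mu_n)$. Then $K^\times\cap M^{\times n}\subset K^{\times p}$.
\end{lemm}

\begin{proof}
Let $\zeta$ generate $\mu_n$. As $\zeta^p\in F$ and $\zeta\notin F$, the group
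$\Gal(M/F)=\langle\sigma\rangle$ has order $p$, and $\sigma(\zeta)/\zeta$
generates $\mu_p$. The norm $N_{M/F}(\zeta)=(-1)^{p-1}\zeta^p$ has order $q$;
for $p=2$ this uses $4\mid q$. Hence the kernel of $N_{M/F}$ on $\mu_n$ is
$\mu_p$.

Suppose that $x=y^n$ with $x\in K^\times$ and $y\in M$. Then $\sigma(y)/y$ lies
in $\mu_n$ and has norm $1$, so it lies in $\mu_p$. After multiplying $y$ by a
power of $\zeta$, we may therefore assume that $y\in F$. Now for every
$\tau\in\Gal(F/K)$ we have $\tau(y)/y\in\mu_n\cap F=\mu_q$. Thus $y^q\in K$, and
$x=(y^q)^p$.
\end{proof}

\section{Proof of the results}

\subsection{The choice of primes}

\begin{prop}\label{prop:key}
Let $F/K$ be a finite Galois extension with $\mu_{2p}\subset F$, and let
$t\ge e$. There is a set $S$ of $t$ finite places of $K$, coprime to $p$ and
avoiding any prescribed finite set, such that every $v\in S$ splits completely
in $F$ and $E_S\subset K^{\times p}$.
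\end{prop}

\begin{proof}
Take $n$ and $M$ as in Lemma~\ref{lemm:roots}, and put $L=M(\sqrt[n]{E})$. Both
$M$ and $L$ are finite Galois extensions of $K$. By Kummer theory $\Gal(L/M)$
embeds in $\Hom(E,\mu_n)$, a finite abelian $p$-group of rank $e$. So
$\Gal(L/M)$ is generated by $t$ elements $\sigma_1,\dots,\sigma_t$, which need
not be distinct or nontrivial.

By the Chebotarev density theorem for $L/K$, choose distinct finite places
$v_1,\dots,v_t$ of $K$, coprime to $p$, unramified in $L$ and outside the
prescribed set, such that $\sigma_i$ is the Frobenius of a place of $L$ above
$v_i$. Put $S=\{v_1,\dots,v_t\}$. Since $\sigma_i$ is trivial on $M$, the place
$v_i$ splits completely in $M$, hence in $F$, and $\mu_n\subset K_{v_i}$.

Let $\varepsilon\in E_S$, and write $\varepsilon=y^n$ with $y\in L$. By Hensel's
lemma $K_{v_i}$ contains an $n$th root of $\varepsilon$, so it contains all of
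them, and therefore $\sigma_i(y)=y$. This holds for every $i$, so $y\in M$.
Lemma~\ref{lemm:roots} now gives $\varepsilon\in K^{\times p}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Apply Proposition~\ref{prop:key} to $F=K(\mu_{2p},\sqrt[p]{V_\emptyset})$, which
is finite over $K$ because $V_\emptyset/K^{\times p}$ is finite. Each $v\in S$
splits completely in $F$, so $V_\emptyset\subset K_v^{\times p}$. Thus
\begin{equation}\label{eq:two}
V_S=V_\emptyset\qquad\text{and}\qquad E_S\subset K^{\times p}.
\end{equation}
Let $X$ be any finite set of places coprime to $p$. The first condition gives
$V_{S\cup X}=V_S\cap V_X=V_X$, that is, $\CyB_{S\cup X}=\CyB_X$. The second gives
$E_{S\cup X}\subset K^{\times p}$, so
$\Sha_{S\cup X,p}\simeq\Sha_{S\cup X}\simeq\CyB_{S\cup X}$ by
Proposition~\ref{prop:ray}. \qed

\subsection{Proof of Corollary \ref{coro}}

Start with $X_0=\emptyset$, and suppose that $d_p\CyB_{X_i}=m-i>0$. Pick
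$x\in V_{X_i}\setminus K^{\times p}$. By the Chebotarev density theorem there is
a finite place $v\nmid p$ with $x\notin K_v^{\times p}$. Put
$X_{i+1}=X_i\cup\{v\}$. Then $V_{X_{i+1}}$ is the kernel of a nontrivial map from
$V_{X_i}$ to $\mathcal U_vK_v^{\times p}/K_v^{\times p}$, a group of order $p$.
Hence $d_p\CyB_{X_{i+1}}=m-i-1$. For any $S$ as in Theorem~\ref{theo:main}, the
sets $S_i=S\cup X_i$ have the required property. \qed

\section{Examples}

The argument of \S\ref{sec:proof} uses only the conditions \eqref{eq:two}. These
can be checked in the residue fields, without computing a ray class group. In
both examples $p=2$.

\begin{Example}
Take $K=\Q$ and $S=\{\ell\}$, with $\ell\equiv1\pmod4$ prime. The group
$V_\emptyset/\Q^{\times2}$ is generated by $-1$, which is a square modulo $\ell$,
and $E_S=\{1\}$. So \eqref{eq:two} holds and $\Sha_S\simeq\F_2$, whereas
$\Sha_\emptyset=0$.
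\end{Example}

\begin{Example}\label{ex:sqrt3}
Take $K=\Q(\sqrt3)$, which has class number $1$ and fundamental unit
$\varepsilon=2+\sqrt3$. Then $\Sha_{\emptyset,2}=0$, and $-1,\varepsilon$ is a
basis of $V_\emptyset/K^{\times2}$. Let $S$ consist of
$\p_1=(73,\sqrt3-21)$ and $\p_2=(97,\sqrt3-10)$. We have
$$\varepsilon^{18}\equiv23^{18}\equiv-1\pmod{\p_1},\qquad
\varepsilon^{8}\equiv12^{8}\equiv-1\pmod{\p_2}.$$
By Euler's criterion $-1$ and $\varepsilon$ are squares at both primes, so
$V_S=V_\emptyset$. Suppose that $\pm\varepsilon^k\in E_S$. The congruence at
$\p_2$ forces $8\mid k$. Then $\varepsilon^k$ has odd order modulo $\p_1$, so the
sign is $+$. Hence \eqref{eq:two} holds, and
$\Sha_{S,2}\simeq\Sha_S\simeq\F_2^2$.

This field also shows why we let $n$ depend on $F$ instead of taking $n=p^2$.
Since $2\varepsilon=(1+\sqrt3)^2$, the field $F=K(i,\sqrt\varepsilon)$ contains
$\mu_8$, and so $[F(\sqrt[4]{E}):F]\le2$. For $X=\emptyset$, the construction of
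\cite[\S2.1]{HMR} selects a set $S'$ whose Frobenius elements form a basis of
$\Gal(F(\sqrt[4]{E})/F)$, so that $|S'|\le1$. Then $G_{S'}(2)$ has finite cyclic
abelianization and is therefore cyclic. It follows that
$d_2\Sha_{S',2}\le1<2=d_2\CyB_\emptyset$. Proposition~\ref{prop:key} uses $n=16$
for this field.
\end{Example}

\end{document}
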